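\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gk}{\kappa}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\err}{\mathfrak{r}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\var}{Var}

\begin{document}

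\title[A short proof for the Potts spin glass]{A short proof of the high-temperature central limit theorems for the Potts spin glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dey and Kang recently proved central limit theorems for the balanced and the unconstrained free energy of the Potts spin glass at high temperature, and for its magnetizations and overlap. We give a short, self-contained proof of all three, in the same temperature ranges and under the same fourth-moment assumption. The overlap limit is proved first. The free-energy limit follows from it by scaling the centered edge weights and taking one derivative. No cycle statistics, graph expansion or comparison of color profiles is needed. The proof does not use symmetry of the disorder, so that assumption is removed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Model and motivation}
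The Potts spin glass~\cite{ES83} is a mean-field spin glass in which each of $N$ sites carries one of $\gk\geq2$ colors. On $\Sigma_N:=[\gk]^N$ its Hamiltonian is
\[
H_N(\bs):=\frac{\beta}{\sqrt N}\sum_{e}J_eA_e(\bs),
\qquad A_{\{i,j\}}(\bs):=\gk\ind\{\sigma_i=\sigma_j\}-1,
\]
where $e$ runs over the edges of the complete graph on $[N]$. The case $\gk=2$ is the Sherrington--Kirkpatrick (SK) model. We assume that the $J_e$ are independent copies of a variable $J$ with
\[
\E(J)=0,\qquad \E(J^2)=1,\qquad \E(J^4)<\infty,
\]
and we put $\mu_3:=\E(J^3)$ and $\mu_4:=\E(J^4)-3$. Let $Z_N:=\sum_{\bs}e^{H_N(\bs)}$, and let $\langle\cdot\rangle$ be the average over independent replicas $\bs^1,\bs^2$ with law $e^{H_N}/Z_N$. A \emph{profile} $\bn$ lists the number of sites of each color. The configurations with profile $\bn$ form the set $\Sigma_N^{(\bn)}$, and $Z_N^{(\bn)}$ is the sum of $e^{H_N}$ over this set.

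Write $d:=\gk-1$. Let $\Pi$ be the orthogonal projection of $\dR^\gk$ onto the $d$-dimensional space $\cV$ of vectors with coordinate sum zero, and set $\phi(x):=\sqrt\gk\,\Pi e_x$ for $x\in[\gk]$. Then $\norm{\phi(x)}^2=d$ and $A_{\{i,j\}}(\bs)=\phi(\sigma_i)\cdot\phi(\sigma_j)$. The magnetization and the overlap are
\[
m(\bs):=\frac1{\sqrt N}\sum_{i=1}^N\phi(\sigma_i)
\quad\text{and}\quad
R(\bs^1,\bs^2):=\frac1{\sqrt N}\sum_{i=1}^N\phi(\sigma^1_i)\otimes\phi(\sigma^2_i).
\]
We denote by $m_{\bn}$ the value of $m$ on $\Sigma_N^{(\bn)}$.

For symmetric $J$, Dey and Kang~\cite{DK26} found the limit laws of $\ln Z_N^{(\bn)}$, $\ln Z_N$, $m$ and $R$ at high temperature. They treat the free energy through cycle statistics of the disorder, and then treat the overlap by a separate argument. We show that the overlap argument already contains what is needed for the free energy.

\subsection{Main results}
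We keep the constants of~\cite{DK26}:
\[
\alpha:=\frac{(\gk-2)\beta^2}2,\qquad
\alpha_c:=\frac{2(\gk-1)\ln(\gk-1)}{\gk(\gk-2)}\ \text{ for }\gk\geq3,\qquad
\alpha_c:=1\ \text{ for }\gk=2.
\]
The threshold $\beta_{\max}$ is the positive value of $\beta$ at which $\max(\beta^2,\alpha)=\alpha_c$. For $0\leq x<1$ let
\[
\varphi(x):=-\tfrac12\big(x+\ln(1-x)\big),\qquad
\varphi_\gk(x):=d^2\varphi(x),\qquad
\varphi_{\gk,J}(x):=\varphi_\gk(x)+\tfrac18\mu_4d^2x^2.
\]
Finally, set
\[
\mathfrak m:=-\frac12\varphi_\gk(\beta^2)+\frac{\mu_4\beta^4(\gk-1)(\gk^2-6\gk+6)}{48}
\quad\text{and}\quad
\theta_N:=\frac{\mu_3\beta^3(\gk-1)(\gk-2)}{12}\sqrt N.
\]

\begin{thm}[Near-balanced profiles]\label{thm:bal}
If $0<\beta^2<\alpha_c$ and the profiles $\bn=\bn_N$ satisfy $\sup_N\norm{m_{\bn}}<\infty$, then
\[
\ln Z_N^{(\bn)}-\ln\abs{\Sigma_N^{(\bn)}}-\frac{\beta^2d}4(N-d)-\frac\alpha2\norm{m_{\bn}}^2-\theta_N
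\Longrightarrow\N\big(\mathfrak m,\varphi_{\gk,J}(\beta^2)\big).
\]
\end{thm}

\begin{thm}[All profiles]\label{thm:full}
If $0<\beta<\beta_{\max}$, then
\[
\ln Z_N-N\ln\gk-\frac{\beta^2d}4(N-1)-\theta_N
\Longrightarrow\N\big(\mathfrak m+(\gk-1)\varphi(\alpha),\varphi_{\gk,J}(\beta^2)\big).
\]
\end{thm}

\begin{thm}[Magnetizations and overlap]\label{thm:joint}
If $0<\beta<\beta_{\max}$ and $F$ is bounded and continuous, then
\[
\big\langle F\big(m(\bs^1),m(\bs^2),R(\bs^1,\bs^2)\big)\big\rangle\longrightarrow\E\big(F(g,g',K)\big)
\quad\text{in probability},
\]
where $g,g'\sim\N(0,\Pi/(1-\alpha))$ and $K\sim\N(0,\Pi\otimes\Pi/(1-\beta^2))$ are independent.
\end{thm}

\begin{rem}[Symmetric disorder]
When $J$ is symmetric, $\theta_N=0$ and these are exactly Theorems~1.1--1.3 of~\cite{DK26}. The only effect of asymmetry is the deterministic shift $\theta_N$.
\end{rem}

\subsection{Ideas behind the proofs}
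After a truncation, write $e^{H_N}=\E(e^{H_N})\,L$. The first factor depends only on the profile, and we absorb it into a prior $\pi$ on $\Sigma_N$. In Theorem~\ref{thm:bal} the prior is uniform on one profile. In the other two theorems it is a Curie--Weiss--Potts measure. We use only that $\pi$ is exchangeable and that its magnetization converges in law, so one argument covers both cases.

\step{Step 1: scaling the edge weights.} We have $L=\prod_e(1+\eta_e)$ with small, independent, centered $\eta_e$. For $0\leq t\leq1$ consider
\[
\cZ_t:=\sum_{\bs}\pi(\bs)\prod_e\big(1+\sqrt t\,\eta_e\big).
\]
This path joins $1$ to the normalized partition function, and it is affine in each $\eta_e$.

\step{Step 2: the overlap.} A Cauchy--Schwarz inequality with three replicas gives the quenched limit of the overlap at every $t$. The input is Stirling's formula and an entropy bound.

\step{Step 3: the free energy.} Because $\cZ_t$ is affine in each edge weight, Taylor's formula gives
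\[
\partial_t\E\big(h(\cZ_t)\big)=\tfrac12\E\big(h''(\cZ_t)\Gamma_t\big)+o(1),
\]
where $\Gamma_t$ is an unnormalized Gibbs average over two replicas. Step~2 shows that $\Gamma_t-v'(t)\cZ_t^2\to0$ in $L^1$ for an explicit function $v$. Since $\frac12z^2\partial_z^2$ generates geometric Brownian motion, $\cZ_1$ is asymptotically log-normal.

\subsection{Related work}
The limiting free energy of the model was found by Panchenko~\cite{Pan18}, and Kim~\cite{Kim26} proved color symmetry at high temperature. For the SK model, the central limit theorem is due to Aizenman, Lebowitz and Ruelle~\cite{ALR87}, who used a graph expansion. Cycle statistics and graph expansions are also the tools of Banerjee~\cite{Ban20} and of Choo, Han and Lee~\cite{CHL26}. See~\cite{CL25} for a survey. To our knowledge, \cite{DK26} contains the only earlier proof of the theorems above. It establishes Gaussian limits for cycle statistics under two disorder laws, approximates the partition function by them in $L^2$, and then compares profiles. It relies on a multivariate fourth-moment theorem~\cite{DP17} and on the combinatorial central limit theorem~\cite{Bol84}. None of these steps or results is used here.

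The plan of deducing the free-energy limit from the overlap belongs to Comets and Neveu~\cite{CN95}, and so does the Cauchy--Schwarz argument in Step~2. They treat the Gaussian SK model, with Brownian couplings and stochastic calculus. Dey and Kang mention that they had planned to follow this route for Gaussian couplings. Other arguments from overlaps to free-energy fluctuations for Gaussian disorder appear in~\cite{GT02,EKJ20,DK26a}. Our contribution is the interpolation in Step~1 and Lemma~\ref{lem:gamma}, which carry out the plan under four moments, together with the common treatment of all exchangeable priors. The Taylor expansion in one coupling at a time is in the tradition of Lindeberg's method; see~\cite{Cha05,CH06} for such arguments in spin glasses.

Several preliminary devices come from~\cite{DK26}: the truncation, the identity~\eqref{eq:xi}, the one-edge cumulant expansion, and the use of the Comets--Neveu inequality with non-Gaussian weights. The entropy inequality of Lemma~\ref{lem:entropy} is known~\cite{EW90,AN05}, and it is applied row by row in~\cite{AN05,Kim26,DK26}. We prove each of these in the form we need.

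\subsection{Notation}
The norm $\norm\cdot$ is Euclidean for vectors, matrices and tensors. We write $\E_\pi$ for the average over independent replicas with law $\pi$, and $\E_e$ for the average over the coupling on the edge $e$ alone. A plain $\E$ averages over the disorder or over limiting variables. Constants $C$ do not depend on $N$, $t$ or the configurations. Throughout, $N$ is large and may be restricted to a subsequence, and $0<\beta^2<\alpha_c$ is fixed.

\subsection{Organization}
Section~\ref{sec:prior} concerns replicas drawn from the prior. Section~\ref{sec:overlap} carries out Steps~1 and~2, and Section~\ref{sec:free} carries out Step~3. The three theorems are deduced in Section~\ref{sec:end}. Appendix~\ref{sec:entropy} proves the entropy inequality.

\section{Independent configurations with bounded magnetization}\label{sec:prior}

Call a sequence of probability measures $\pi=\pi_N$ on $\Sigma_N$ an \emph{admissible prior} if each $\pi_N$ is invariant under permutations of the sites and the law of $m$ under $\pi_N$ converges weakly to a probability measure $\nu$. Call it \emph{bounded} if, in addition, $\norm m\leq M$ on the support of $\pi_N$ for a constant $M$. In Sections~\ref{sec:prior}--\ref{sec:free} we fix a bounded admissible prior, and all configurations lie in its support.

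\subsection{Sums over edges}
For three replicas and a nonempty set $S\subseteq\{1,2,3\}$, let $R_S:=N^{-1/2}\sum_i\bigotimes_{r\in S}\phi(\sigma^r_i)$. Thus $R_{\{r\}}$ is the magnetization $m^r:=m(\bs^r)$, and $R_{12}=R(\bs^1,\bs^2)$. Expanding $\norm{R_S}^2$ as a double sum over sites gives
\begin{equation}\label{eq:xi}
\xi_S:=\frac1N\sum_e\prod_{r\in S}A_e(\bs^r)=\frac12\big(\norm{R_S}^2-d^{\abs S}\big).
\end{equation}
In a formula involving $n$ replicas, $\err$ stands for any deterministic function of them such that
\[
\abs\err\leq o(1)\Big(1+\sum_{S\subseteq[n],\,\abs S\geq2}\norm{R_S}^2\Big),
\]
where the $o(1)$ is uniform in the configurations.

For a function $f$ on $\{-1,d\}^n$, let $\overline f$ be its mean when the coordinates are independent and equal to $d$ with probability $1/\gk$. For one coordinate $a$,
\begin{equation}\label{eq:amoments}
\overline a=0,\qquad\overline{a^2}=d,\qquad\overline{a^3}=d(d-1),\qquad\overline{a^4}=d(d^2-d+1).
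\end{equation}

\begin{lem}[Edge sums]\label{lem:edge}
Let $n\in\{2,3\}$, and let $f_N:\{-1,d\}^n\to\dR$ satisfy $Nf_N(a)\to s\sum_{r<r'}a_ra_{r'}$ and $\binom N2\overline{f_N}\to c$. Then
\[
\sum_ef_N\big(A_e(\bs^1),\dots,A_e(\bs^n)\big)=c+s\sum_{r<r'}\xi_{rr'}+\err.
\]
\end{lem}

\begin{proof}
The monomials $\prod_{r\in S}a_r$, $S\subseteq[n]$, form a basis of the functions on $\{-1,d\}^n$. In this basis $f_N$ has constant term $\overline{f_N}$, and its other coefficients satisfy $Nf_{N,S}\to s\ind\{\abs S=2\}$. The edge sum equals $\binom N2\overline{f_N}+\sum_{S\neq\emptyset}Nf_{N,S}\,\xi_S$. Now use~\eqref{eq:xi} and $\norm{m^r}\leq M$.
\end{proof}

\subsection{Gaussian limit and exponential moments}
Let $q$ be a probability vector on a set of $n$ points, and put
\[
D(q):=\sum_zq_z\ln(nq_z)\quad\text{and}\quad Q(q):=nN\sum_z(q_z-1/n)^2.
\]
If $Nq$ has integer entries, let $P_N(q)$ be the probability that $N$ independent uniform samples have empirical law $q$. Stirling's formula gives
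\begin{align}
P_N(q)&\leq CN^{-(n-1)/2}\big(1+Q(q)\big)^{n/2}e^{-ND(q)}&&\text{for all }q,\label{eq:upper}\\
P_N(q)&=\big(C_n+o(1)\big)N^{-(n-1)/2}e^{-Q(q)/2}&&\text{uniformly for bounded }Q(q),\label{eq:local}
\end{align}
with $C_n>0$. The second line is the multinomial local limit theorem. For the first, use $j!\asymp\sqrt{1+j}\,(j/e)^j$ for $j\geq0$, together with $1+Nq_z\geq N/(4n(1+Q(q)))$. The last inequality holds because $q_z<1/(2n)$ forces $Q(q)\geq N/(4n)$.

Let $u$ be the uniform law on $[\gk]$. If $p$ is the vector of color frequencies of $\bs$, then $Q(p)=\norm{m(\bs)}^2$. The constant $\alpha_c$ enters only through the next lemma, which is proved in Appendix~\ref{sec:entropy}.

\begin{lem}[Entropy bound]\label{lem:entropy}
Every probability vector $p$ on $[\gk]$ satisfies $D(p)\geq\frac12\gk\alpha_c\norm{p-u}^2$.
\end{lem}

Letting $p\to u$ shows that $\alpha_c\leq1$. Define
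\[
X:=(R_{12},R_{13},R_{23},R_{123})\in\cW:=(\cV^{\otimes2})^3\times\cV^{\otimes3}.
\]

\begin{lem}[Three replicas]\label{lem:prior}
Under $\pi^{\otimes3}$, the vector $(m^1,m^2,m^3,X)$ converges in law to the product of $\nu^{\otimes3}$ and the standard Gaussian measure on $\cW$. Moreover, for some $\delta>0$,
\begin{equation}\label{eq:expmoment}
\sup_N\E_\pi\Big(e^{\beta^2\norm{R_{12}}^2/2+\delta\norm X^2}\Big)<\infty.
\end{equation}
\end{lem}

\begin{proof}
Condition on the color frequencies $p^1,p^2,p^3$ of the replicas, which makes each replica uniform on its profile. It suffices to prove~\eqref{eq:expmoment} and the Gaussian limit of $X$ conditionally, uniformly over profiles with $\norm{m^r}\leq M$.

\step{Step 1 (the lattice).} Let $q$ be the empirical law of $(\sigma_i^1,\sigma_i^2,\sigma_i^3)$ on $[\gk]^3$. We have $\sqrt\gk\,e_x=\sqrt\gk\,u+\phi(x)$, and $\sqrt\gk\,u$ is a unit vector orthogonal to $\cV$. Taking tensor products shows that the $R_S$ are the orthogonal components of $\sqrt{\gk^3N}(q-u^{\otimes3})$. Hence
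\[
Q(q)=\norm{m^1}^2+\norm{m^2}^2+\norm{m^3}^2+\norm X^2.
\]
This decomposition identifies $\cW$ with the space of arrays on $[\gk]^3$ whose three one-dimensional margins vanish. Its dimension is $\ell:=\gk^3-1-3d$, and the integer arrays in it form a lattice of full rank. Given the margins, $X$ determines $q$ and lies in a translate of $\sqrt{\gk^3/N}$ times this lattice. For large $N$, every point of the translate in a fixed ball is attained, because the corresponding integer array has positive entries. The conditional probability of an attained point is $P_N(q)/\prod_rP_N(p^r)$. By~\eqref{eq:upper} and~\eqref{eq:local}, it is at most
\begin{equation}\label{eq:pointbound}
CN^{-\ell/2}\big(1+\norm X^2\big)^{\gk^3/2}e^{-ND(q)}.
\end{equation}
On bounded sets it equals $(C'+o(1))N^{-\ell/2}e^{-\norm X^2/2}$, with $C'$ depending only on $\gk$.

\step{Step 2 (tails and limit).} Let the matrix $q'$ be the marginal of $q$ on the first two coordinates, so that $R_{12}=\gk\sqrt N\,\Pi q'\Pi$. The rows of $q'\Pi$ are $q'_{x\cdot}-p^1_xu$. The chain rule for relative entropy and Lemma~\ref{lem:entropy} give
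\[
ND(q)\geq N\sum_xp^1_x\,D\big(q'_{x\cdot}/p^1_x\big)
\geq\frac{N\gk\alpha_c}{2\max_xp^1_x}\norm{q'\Pi}^2
\geq\frac{\alpha_c-o(1)}2\norm{R_{12}}^2.
\]
Pinsker's inequality gives $ND(q)\geq\norm X^2/(2\gk^3)$. Since $\beta^2<\alpha_c$, a convex combination of these two bounds yields $ND(q)\geq\beta^2\norm{R_{12}}^2/2+3\delta\norm X^2$ for some $\delta>0$ and all large $N$. By~\eqref{eq:pointbound}, the conditional version of the expectation in~\eqref{eq:expmoment} is at most $CN^{-\ell/2}\sum_Xe^{-\delta\norm X^2}$, a bounded Riemann sum. In particular $X$ is tight. The local estimate of Step~1 and convergence of Riemann sums show that every limit law of $X$ has density proportional to $e^{-\norm x^2/2}$ on $\cW$.
\end{proof}

We use~\eqref{eq:expmoment} in the following form:
\begin{equation}\label{eq:ui}
\text{the variables }\ e^{s\xi_{12}+\err}\big(1+\norm X^2\big),\ \ 0\leq s\leq\beta^2,\ \text{ are uniformly integrable under }\pi^{\otimes3}.
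\end{equation}
Indeed, for large $N$, a power slightly larger than one of these variables is bounded by a constant times the integrand in~\eqref{eq:expmoment}. By symmetry the same holds with $\xi_{23}$ in place of $\xi_{12}$.

\section{Quenched overlaps for general disorder}\label{sec:overlap}

\subsection{Truncation and moments of the weights}
Let $\eps_N\downarrow0$ slowly enough that $\eps_N^{-4}\E\big(J^4\ind\{\abs J>\eps_N\sqrt N\}\big)\to0$. Then
\begin{equation}\label{eq:trunc}
N^{-j/2}\E\big(\abs J^j\ind\{\abs J>\eps_N\sqrt N\}\big)=o(N^{-2})\quad\text{for }0\leq j\leq4.
\end{equation}
Put $\omega_e:=\beta N^{-1/2}J_e\ind\{\abs{J_e}\leq\eps_N\sqrt N\}$. By the case $j=0$, with probability tending to one no coupling is truncated. It is therefore enough to prove the theorems for the Hamiltonian $\sum_e\omega_eA_e$, which we call $H_N$ from now on.

By~\eqref{eq:trunc}, the first four moments of $\omega_e$ differ from those of $\beta J/\sqrt N$ by $o(N^{-2})$. Also $\E(\abs{\omega_e}^5)\leq C\eps_NN^{-2}$. Taylor's formula thus gives, for each fixed $a\in\dR$,
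\begin{equation}\label{eq:lambda}
\lambda(a):=\ln\E(e^{a\omega_e})=\frac{\beta^2a^2}{2N}+\frac{\mu_3\beta^3a^3}{6N^{3/2}}+\frac{\mu_4\beta^4a^4}{24N^2}+o(N^{-2}).
\end{equation}
For $a\in\{-1,d\}$ let $\eta_e(a):=e^{a\omega_e-\lambda(a)}-1$. These variables are centered, independent for different edges, and bounded by $C\eps_N$. For $0\leq t\leq1$ define
\[
w_e(\bs):=1+\sqrt t\,\eta_e\big(A_e(\bs)\big),\qquad
L_t(\bs):=\prod_ew_e(\bs),\qquad
\cZ_t:=\E_\pi\big(L_t(\bs)\big).
\]
Then $L_t>0$, $\E(L_t)=1$, $L_0=1$ and $L_1=e^{H_N}/\E(e^{H_N})$. Let
\[
\gamma(a,b):=\E\big(\eta_e(a)\eta_e(b)\big)\quad\text{and}\quad\gamma_e:=\gamma\big(A_e(\bs^1),A_e(\bs^2)\big).
\]
The limits below are expressed through
\begin{align*}
c(t)&:=\frac{d^2\beta^4}8\big((\mu_4+2)t-2t^2\big),\\
v(t)&:=c(t)+\varphi_\gk(t\beta^2)=\frac{d^2\beta^4}8\var(J^2)\,t+d^2\sum_{n\geq3}\frac{(t\beta^2)^n}{2n}.
\end{align*}
The function $v$ is nondecreasing, with $v(0)=0$ and $v(1)=\varphi_{\gk,J}(\beta^2)$.

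\begin{lem}[Disorder averages]\label{lem:kernel}
We have $\abs{\gamma_e}\leq C/N$ and, uniformly in $t\in[0,1]$,
\begin{align}
\ln\E\Big(\prod_{r=1}^nL_t(\bs^r)\Big)&=\sum_{r<r'\leq n}\big(c(t)+t\beta^2\xi_{rr'}\big)+\err\quad\text{for }n=2,3,\label{eq:kernel}\\
\sum_e\frac{\gamma_e}{1+t\gamma_e}&=c'(t)+\beta^2\xi_{12}+\err.\label{eq:dkernel}
\end{align}
\end{lem}

\begin{proof}
Since $1+\gamma(a,b)=e^{\lambda(a+b)-\lambda(a)-\lambda(b)}$, the expansion~\eqref{eq:lambda} gives
\[
\gamma(a,b)=\frac{\beta^2ab}N+\frac{\mu_3\beta^3ab(a+b)}{2N^{3/2}}+\frac{\mu_4\beta^4ab(a^2+b^2)}{6N^2}+\frac{(\mu_4+2)\beta^4a^2b^2}{4N^2}+o(N^{-2}).
\]
The first three terms have mean zero by~\eqref{eq:amoments}. Hence
\begin{equation}\label{eq:gamma}
N\gamma(a,b)\to\beta^2ab\quad\text{and}\quad\binom N2\overline\gamma\to\frac{(\mu_4+2)d^2\beta^4}8.
\end{equation}
The third moment $\tau(a_1,a_2,a_3):=\E\big(\eta_e(a_1)\eta_e(a_2)\eta_e(a_3)\big)$ is negligible on both scales. Indeed, $\abs\tau\leq C\eps_N\max_a\gamma(a,a)=o(N^{-1})$, and
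\[
\abs{\overline\tau}=\big|\E\big((\overline{\eta_e})^3\big)\big|\leq C\eps_N\E\big((\overline{\eta_e})^2\big)=C\eps_N\overline\gamma=o(N^{-2}).
\]

An edge with $A_e(\bs^r)=a_r$ contributes $\ln(1+y)$ to the left side of~\eqref{eq:kernel}, where
\[
y:=t\sum_{r<r'}\gamma(a_r,a_{r'})+\ind\{n=3\}\,t^{3/2}\tau.
\]
We have $\ln(1+y)=y-y^2/2+O(N^{-3})$ and $Ny\to t\beta^2\sum_{r<r'}a_ra_{r'}$. The monomials $a_ra_{r'}$ are orthogonal with mean square $d^2$, so
\[
\binom N2\overline{\ln(1+y)}\to\binom n2\Big(\frac{(\mu_4+2)d^2\beta^4t}8-\frac{d^2\beta^4t^2}4\Big)=\binom n2c(t).
\]
Lemma~\ref{lem:edge} now gives~\eqref{eq:kernel}. For~\eqref{eq:dkernel}, apply that lemma to $f_N:=\gamma/(1+t\gamma)=\gamma-t\gamma^2+O(N^{-3})$. By~\eqref{eq:gamma}, $Nf_N\to\beta^2ab$ and $\binom N2\overline{f_N}\to d^2\beta^4(\mu_4+2-4t)/8=c'(t)$. All of these limits are uniform in $t$.
\end{proof}

\subsection{The two-replica limit}
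Fix $t\in[0,1]$ and put $s:=t\beta^2$. For a function $F$ of two replicas, let
\[
U(F):=\E_\pi\big(L_t(\bs^1)L_t(\bs^2)F\big),\quad\text{so that }U(1)=\cZ_t^2.
\]
Let $\cC$ be the class of continuous functions $F(m,m',R)$ bounded by a multiple of $1+\norm R^2$. Inside $U$ they are evaluated at $(m^1,m^2,R_{12})$.

Take independent $g,g',g''\sim\nu$ and $K,K'\sim\N(0,\Pi\otimes\Pi/(1-s))$. Multiplying the standard Gaussian measure on $\cV^{\otimes2}$ by $e^{s(\norm R^2-d^2)/2}$ produces $e^{\varphi_\gk(s)}$ times the law of $K$. Therefore~\eqref{eq:kernel}, Lemma~\ref{lem:prior} and~\eqref{eq:ui} give
\begin{equation}\label{eq:annealed}
\E\big(U(F)\big)\to e^{v(t)}\E\big(F(g,g',K)\big)\ \text{ for }F\in\cC,
\qquad
\E\big(U(1+\norm{R_{12}}^2)\big)\leq C,
\end{equation}
with $C$ independent of $t$. The next proposition is the quenched form of this limit.

\begin{prop}[Two-replica averages]\label{prop:overlap}
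For every $F\in\cC$,
\[
U(F)-\cZ_t^2\,\E\big(F(g,g',K)\big)\to0\quad\text{in }L^1.
\]
\end{prop}

\begin{proof}
\textbf{Step 1 (centered functions).} Suppose that $G\in\cC$ vanishes when $\norm R$ exceeds some constant, and that $\E(G(m,g',K))=0$ for every $m$. Write $G_{1r}:=G(m^1,m^r,R_{1r})$. The weight $L_t(\bs^1)$ is a probability density for the pair consisting of the disorder and $\bs^1$. The Cauchy--Schwarz inequality for this density, applied to the average over $\bs^2$, gives
\begin{align*}
\big(\E\abs{U(G)}\big)^2
&\leq\E\E_\pi\big(L_t(\bs^1)L_t(\bs^2)L_t(\bs^3)\,G_{12}G_{13}\big)\\
&=\E_\pi\Big(e^{3c(t)+s\xi_{23}+\err}\cdot e^{s\xi_{12}}G_{12}\cdot e^{s\xi_{13}}G_{13}\Big),
\end{align*}
where the equality is~\eqref{eq:kernel}. The first factor is uniformly integrable by~\eqref{eq:ui}, and the other two are bounded. By Lemma~\ref{lem:prior}, the right side tends to $e^{3v(t)}\E\big(G(g,g',K)G(g,g'',K')\big)$. Conditioning on $g$ shows that this is zero.

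\step{Step 2 (general functions).} Let $F\in\cC$ and $F_1(m):=\E(F(m,g',K))$. With $\psi_j(R):=(1-\norm R/j)_+$, Step~1 applies to
\[
G_j(m,m',R):=\psi_j(R)\Big(F(m,m',R)-\frac{\E\big(\psi_j(K)F(m,g',K)\big)}{\E(\psi_j(K))}\Big).
\]
As $j\to\infty$, $G_j$ tends pointwise to $F-F_1$, and $\abs{G_j}\leq C(1+\norm R^2)$ uniformly in $j\geq1$. By~\eqref{eq:annealed},
\[
\limsup_{N\to\infty}\E\abs{U(F-F_1)}\leq e^{v(t)}\E\big(\abs{F-F_1-G_j}(g,g',K)\big),
\]
and the right side vanishes as $j\to\infty$. Thus $U(F)-U(F_1(m^1))\to0$ in $L^1$. By symmetry, $U(F_1(m^1))=U(F_1(m^2))$. The same conclusion, applied to the function $(m,m',R)\mapsto F_1(m')$, shows that $U(F_1(m^2))-\cZ_t^2\E(F_1(g'))\to0$ in $L^1$.
\end{proof}

\section{Free energy by interpolation}\label{sec:free}

\subsection{The contribution of one edge}
Let $L^e:=\prod_{f\neq e}w_f$, and set
\[
\cZ^e:=\E_\pi\big(L^e(\bs)\big),\qquad
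\Delta_e:=\E_\pi\big(L^e(\bs)\,\eta_e(A_e(\bs))\big),\qquad
\Gamma_t:=\sum_e\E_e(\Delta_e^2).
\]
The variable $\cZ^e$ does not depend on $\omega_e$, and for $t>0$,
\begin{equation}\label{eq:cavity}
\cZ_t=\cZ^e+\sqrt t\,\Delta_e,\qquad
\partial_t\cZ_t=\frac1{2\sqrt t}\sum_e\Delta_e,\qquad
\E_e(\Delta_e)=0,\qquad
\abs{\Delta_e}\leq C\eps_N\cZ^e.
\end{equation}

\begin{lem}[Sum of conditional variances]\label{lem:gamma}
We have $\E(\Gamma_t)\leq C$ uniformly in $t$, and for each $t$,
\[
\Gamma_t-v'(t)\cZ_t^2\to0\quad\text{in }L^1.
\]
\end{lem}

\begin{proof}
Writing the square with two replicas gives $\E_e(\Delta_e^2)=\E_\pi\big(L^e(\bs^1)L^e(\bs^2)\gamma_e\big)$. Hence
\[
\Gamma_t=U(Y),\quad\text{where }Y:=\sum_e\frac{\gamma_e}{w_e(\bs^1)w_e(\bs^2)}.
\]
Fix $\bs^1,\bs^2$ and reweight the disorder in proportion to $L_t(\bs^1)L_t(\bs^2)$. The edges stay independent, with densities $w_e(\bs^1)w_e(\bs^2)/(1+t\gamma_e)$. Under this law $Y$ has mean
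\[
Y_0:=\sum_e\frac{\gamma_e}{1+t\gamma_e}.
\]
Each summand of $Y$ is $\gamma_e(1+O(\eps_N))$, so its variance under this law is at most $C\eps_N^2\gamma_e^2$. The variance of $Y$ is therefore at most $C\eps_N^2$. It follows that
\[
\E\abs{\Gamma_t-U(Y_0)}\leq\E\big(U(\abs{Y-Y_0})\big)\leq C\eps_N\E\big(U(1)\big)\leq C\eps_N.
\]
By~\eqref{eq:dkernel}, $Y_0=c'(t)+\beta^2\xi_{12}+\err$. The bound in~\eqref{eq:annealed} then gives $\E(\Gamma_t)\leq C$ and $\E\abs{U(\err)}\to0$. Finally, apply Proposition~\ref{prop:overlap} to $F=c'(t)+\beta^2(\norm R^2-d^2)/2$, for which
\[
\E\big(F(g,g',K)\big)=c'(t)+\frac{\beta^2d^2}2\Big(\frac1{1-t\beta^2}-1\Big)=v'(t).\qedhere
\]
\end{proof}

\subsection{The log-normal limit}

\begin{prop}[Normalized free energy]\label{prop:lognormal}
We have $\ln\cZ_1\Longrightarrow\N(-v(1)/2,\,v(1))$.
\end{prop}

\begin{proof}
Let $h$ be smooth with compact support in $(0,\infty)$. Let $W_t$ be log-normal with $\E(W_t)=1$ and $\var(\ln W_t)=v(1)-v(t)$, and put $h_t(z):=\E(h(zW_t))$. Then
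\begin{equation}\label{eq:heat}
h_1=h,\qquad\partial_th_t(z)=-\tfrac12v'(t)z^2h_t''(z),\qquad\abs{h_t''(z)}+\abs{zh_t'''(z)}\leq C.
\end{equation}
The equation is the backward heat equation with drift in the variable $\ln z$. The bound follows by differentiating under the expectation, since $\E(W_t^2)\leq e^{v(1)}$.

By~\eqref{eq:heat}, $h_t''$ is Lipschitz as a function of $\ln z$. By~\eqref{eq:cavity}, it therefore varies by at most $C\eps_N$ between $\cZ^e$ and $\cZ_t$, and so
\[
h_t'(\cZ_t)=h_t'(\cZ^e)+\sqrt t\,\Delta_e\big(h_t''(\cZ^e)+O(\eps_N)\big).
\]
Multiply by $\Delta_e/(2\sqrt t)$ and apply $\E_e$. The first term drops out, and we get
\[
\E_e\Big(h_t'(\cZ_t)\frac{\Delta_e}{2\sqrt t}\Big)
=\frac12\big(h_t''(\cZ^e)+O(\eps_N)\big)\E_e(\Delta_e^2)
=\frac12\big(h_t''(\cZ_t)+O(\eps_N)\big)\E_e(\Delta_e^2).
\]
Sum over $e$, take expectations, and add the term $\E((\partial_th_t)(\cZ_t))$. For $0<t<1$ this gives
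\[
\frac{\mathrm d}{\mathrm dt}\E\big(h_t(\cZ_t)\big)=\frac12\E\Big(h_t''(\cZ_t)\big(\Gamma_t-v'(t)\cZ_t^2\big)\Big)+O(\eps_N)\E(\Gamma_t).
\]
By Lemma~\ref{lem:gamma} and~\eqref{eq:annealed}, the right side is uniformly bounded and tends to zero for each $t$. Integrating over $t$ and using $\cZ_0=1$, we obtain $\E(h(\cZ_1))\to h_0(1)=\E(h(W_0))$. The law of $W_0$ is a probability measure on $(0,\infty)$, so this proves the claim.
\end{proof}

\section{Balanced and unconstrained models}\label{sec:end}

\subsection{General admissible priors}
A first-moment estimate removes the bound on the magnetization. Write $L:=L_1$.

\begin{prop}[Limits for an admissible prior]\label{prop:general}
Let $0<\beta^2<\alpha_c$, let $\pi$ be any admissible prior, and put $\cZ:=\E_\pi(L)$ and $\varrho:=\pi L/\cZ$. Then
\[
\ln\cZ\Longrightarrow\N\big(-\tfrac12\varphi_{\gk,J}(\beta^2),\,\varphi_{\gk,J}(\beta^2)\big).
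\]
For bounded continuous $F$, the average of $F(m^1,m^2,R_{12})$ under $\varrho^{\otimes2}$ converges in probability to $\E(F(g,g',K))$, where $g,g'\sim\nu$ and $K\sim\N(0,\Pi\otimes\Pi/(1-\beta^2))$ are independent.
\end{prop}

\begin{proof}
If $\pi$ is bounded, the first claim is Proposition~\ref{prop:lognormal}. It makes $1/\cZ$ tight, so the second claim follows from Proposition~\ref{prop:overlap} at $t=1$ on dividing by $\cZ^2$.

In general, take a large $M$ such that $\nu$ does not charge the sphere of radius $M$. Let $\pi^M$ be $\pi$ conditioned on $\norm m\leq M$. This is a bounded admissible prior, and we denote the associated objects by $\nu^M,\cZ^M,\varrho^M$. With $T:=\sum_{\bs}\abs{\pi(\bs)-\pi^M(\bs)}L(\bs)$,
\[
\E(T)=2\pi(\norm m>M),\qquad
\Big|\frac{\cZ}{\cZ^M}-1\Big|\leq\frac T{\cZ^M},\qquad
\sum_{\bs}\abs{\varrho(\bs)-\varrho^M(\bs)}\leq\frac{2T}{\cZ^M}.
\]
The limit law of $\cZ^M$ is carried by $(0,\infty)$ and does not depend on $M$. Hence $T/\cZ^M\to0$ in probability when first $N\to\infty$ and then $M\to\infty$. Since $\nu^M\to\nu$, both claims pass from $\pi^M$ to $\pi$.
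\end{proof}

\subsection{Proofs of the main theorems}
On the two-point set $\{-1,d\}$ the function $\lambda$ is affine. Explicitly, $\lambda(a)=\overline\lambda+\alpha_Na/N$ with $\alpha_N:=N(\lambda(d)-\lambda(-1))/\gk$. Summing over edges with~\eqref{eq:xi} gives, for every $\bs\in\Sigma_N$, the exact formula
\begin{equation}\label{eq:factor}
e^{H_N(\bs)}=e^{b_N+\alpha_N\norm{m(\bs)}^2/2}\,L(\bs),\qquad b_N:=\binom N2\overline\lambda-\frac{\alpha_Nd}2.
\end{equation}
By~\eqref{eq:lambda} and~\eqref{eq:amoments}, $\alpha_N\to\alpha$ and
\begin{equation}\label{eq:bN}
\begin{aligned}
b_N&=\frac{\beta^2d}4(N-d)+\theta_N+\frac{\mu_4\beta^4d(d^2-d+1)}{48}+o(1)\\
&=\frac{\beta^2d}4(N-d)+\theta_N+\mathfrak m+\frac12\varphi_{\gk,J}(\beta^2)+o(1).
\end{aligned}
\end{equation}
The second equality uses $d^2-4d+1=\gk^2-6\gk+6$.

\begin{proof}[Proof of Theorem~\ref{thm:bal}]
It suffices to consider subsequences along which $m_{\bn}$ converges. The uniform measure $\pi$ on $\Sigma_N^{(\bn)}$ is then admissible, and~\eqref{eq:factor} gives
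\[
\ln Z_N^{(\bn)}=\ln\abs{\Sigma_N^{(\bn)}}+b_N+\tfrac12\alpha_N\norm{m_{\bn}}^2+\ln\cZ.
\]
Apply Proposition~\ref{prop:general} and~\eqref{eq:bN}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:full} and~\ref{thm:joint}]
Define
\[
\pi(\bs):=\frac{e^{\alpha_N\norm{m(\bs)}^2/2}}{\gk^NB_N},\quad\text{where }B_N:=\gk^{-N}\sum_{\bs}e^{\alpha_N\norm{m(\bs)}^2/2}.
\]
By~\eqref{eq:factor}, the measure $\varrho$ of Proposition~\ref{prop:general} is the Gibbs measure, and
\[
\ln Z_N=N\ln\gk+b_N+\ln B_N+\ln\cZ.
\]
Under the uniform measure on $\Sigma_N$, the central limit theorem gives $m\Longrightarrow\N(0,\Pi)$. The values of $m$ lie in a translate of $N^{-1/2}$ times a fixed lattice in $\cV$. By~\eqref{eq:upper} and Lemma~\ref{lem:entropy}, each value has probability at most $CN^{-d/2}(1+\norm m^2)^{\gk/2}e^{-\alpha_c\norm m^2/2}$. So $e^{\alpha'\norm m^2/2}$ has bounded mean for every $\alpha'<\alpha_c$. Since $\alpha_N\to\alpha<\alpha_c$, the weights $e^{\alpha_N\norm m^2/2}$ are uniformly integrable.

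Consequently $B_N\to(1-\alpha)^{-d/2}$, and $\pi$ is admissible with $\nu=\N(0,\Pi/(1-\alpha))$. The second claim of Proposition~\ref{prop:general} is now Theorem~\ref{thm:joint}. The first claim and~\eqref{eq:bN} give Theorem~\ref{thm:full}, because
\[
\frac{\beta^2d}4(N-d)-\frac d2\ln(1-\alpha)=\frac{\beta^2d}4(N-1)+(\gk-1)\varphi(\alpha).\qedhere
\]
\end{proof}

\appendix

\section{The entropy bound}\label{sec:entropy}

We first reduce Lemma~\ref{lem:entropy} to vectors with one large entry and $d$ equal ones. This reduction is known~\cite{HT01,AN05}. We obtain it by the classical device of bounding a function by an interpolating quadratic.

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
For $\gk=2$ the claim is Pinsker's inequality. Let $\gk\geq3$. By continuity we may assume that $p\neq u$ has positive entries.

\step{Step 1 (reduction to one variable).} Let $V:=\gk p_\sigma$ with $\sigma$ uniform on $[\gk]$, and let $f(y):=y\ln y$. Then $\E(V)=1$, $\E(f(V))=D(p)$, and $\var(V)=\gk\norm{p-u}^2=\rho^2d$ for some $\rho\in(0,1)$. By the Cauchy--Schwarz inequality,
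\[
V=1+\sqrt\gk\,\phi(\sigma)\cdot(p-u)\leq b:=1+\rho d.
\]
Put $a:=1-\rho$. Let $P$ be the quadratic polynomial with $P(a)=f(a)$, $P'(a)=f'(a)$ and $P(b)=f(b)$. For $0<y\leq b$, the remainder formula for Hermite interpolation gives
\[
f(y)-P(y)=\tfrac16f'''(\zeta)(y-a)^2(y-b)\geq0
\]
for some $\zeta>0$, since $f'''<0$. The law with mass $1/\gk$ at $b$ and mass $d/\gk$ at $a$ has the same mean and variance as $V$. Hence $D(p)\geq\E(P(V))=(f(b)+d\,f(a))/\gk$. It remains to show that
\[
\Psi(\rho):=\frac{f(1+\rho d)+d\,f(1-\rho)}\gk-\frac{\alpha_c\rho^2d}2\geq0\quad\text{for }0\leq\rho<1.
\]

\step{Step 2 (the scalar inequality).} With $\rho_*:=1-1/d$,
\[
\Psi'(\rho)=\frac d\gk\Big(\ln\frac{1+\rho d}{1-\rho}-\frac{2\rho}{\rho_*}\ln d\Big),
\qquad
\Psi'''(\rho)=\frac d\gk\Big(\frac1{(1-\rho)^2}-\frac1{(\rho+1/d)^2}\Big).
\]
Substitution gives $\Psi'(\rho_*-\rho)=-\Psi'(\rho)$ on $[0,\rho_*]$, so $\Psi$ is symmetric about $\rho_*/2$ on this interval. Since $\Psi(0)=\Psi'(0)=0$, we get $\Psi(\rho_*)=0$ and $\Psi'(\rho_*/2)=\Psi'(\rho_*)=0$. On $[\rho_*/2,1)$ we have $\Psi'''\geq0$, so $\Psi'$ is convex there. It is therefore nonpositive on $[\rho_*/2,\rho_*]$ and nonnegative on $[\rho_*,1)$. Thus $\Psi\geq\Psi(\rho_*)=0$ on $[\rho_*/2,1)$, and the symmetry covers $[0,\rho_*/2]$.
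\end{proof}

\section*{Use of large language models}
The text and the proofs of this article were produced by Claude, a large language model.

\end{document}
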